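\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\proof}{\noindent{\bf Proof:}\hskip10pt}
\newcommand{\proofof}[1]{\noindent{\bf Proof of #1:}\hskip10pt}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

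\centerline{\LARGE\bf Homogeneous Fragmentations}
\vskip 2mm
\centerline{\LARGE\bf with Arbitrary Types}
\vskip 12mm

\noindent{\bf Summary. }{\small Bertoin showed that a homogeneous fragmentation with finitely many types is determined by one erosion coefficient and one dislocation measure per type. We classify homogeneous fragmentations with types in any standard Borel space, assuming only that the transition kernels are measurable. After a completion of the type space, erosion and dislocations run on a clock which is a continuous additive functional of the type, and certain unstable types trigger a dislocation as soon as they are reached. These data, together with the law of the type of a tagged fragment, determine the fragmentation. We say exactly which data occur and prove that they are unique up to a change of clock. For countably many types, we give a necessary and sufficient condition for erosion coefficients and dislocation measures alone to determine the law.}
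\vskip 3mm
\noindent{\bf Key words.} {\small Fragmentation, exchangeable partition, additive functional, Ray process, Markov additive process.}
\vskip 3mm
\noindent{\bf A.M.S. Classification.} {\tt 60J80, 60G09, 60J55}

\section{Introduction}

A homogeneous fragmentation models an object which falls apart in continuous time, distinct pieces evolving independently and by the same rule. The theory rests on a formula of L\'evy--Khintchine kind, due to Bertoin and Berestycki (see \cite{RFC,Ber}), which describes every such process by an erosion coefficient and a dislocation measure. In \cite{Be}, Bertoin gave each fragment a type taken from a finite set, and showed that the same description holds with one coefficient and one measure for each type.

The features that one would like to record, such as shape, position or age, seldom form a finite set. Moreover, once arbitrary types are allowed, homogeneity is no longer a restriction: a fragmentation whose rules depend on size and time becomes homogeneous when size and time are made part of the type. To classify homogeneous fragmentations with arbitrary types is thus to classify all Markov fragmentations with the branching property in which no mass is created.

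Some cases are known. Basdevant \cite{Bas} treated time-inhomogeneous fragmentations whose jump rates exist and are continuous in time. Stephenson \cite{St} and Haas and Stephenson \cite{HS} developed the self-similar theory for finitely many types. The closest work is that of Duchamps \cite{Du}, who obtained a L\'evy--Khintchine representation when the type is a nonnegative number and all positive types are equivalent up to a scaling and a change of speed. In each of these settings, there are rates per unit of time. In general there are none, and even when such rates exist they need not determine the law.

The first part of this work (Sections 2 and 3) deals with a standard Borel space of types, with no assumption of symmetry, continuity or path regularity. The main result is Theorem \ref{T1}. It says that the type space can be completed so that each type is either stable or unstable. A fragment of stable type erodes and dislocates at rates which depend on its type and are measured on a clock, the clock being a continuous additive functional of the type. A fragment which reaches an unstable type dislocates at once. The remaining datum is the Markov process followed by the type of a tagged fragment. It cannot be dispensed with, since any Markov process is a fragmentation that never splits. Apart from an integrability condition, the only constraint on it is that its jumps agree with the erosion and the dislocations. The completion is not canonical, and it may alter the law at countably many times; an example shows that such times cannot be avoided.

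The second part (Section 4) describes the tagged fragment as a Markov additive process, which extends Theorem 3 of \cite{Be}, and deduces that the characteristics are unique. It then turns to countably many types. There, the characterization of \cite{Be} holds as it stands if and only if the type of a fragment containing {\it two} tagged points does not explode.

The route through exchangeable partitions and splitting rates is that of \cite{RFC,Be}. The completion adapts the method of Ray and Knight (see \cite{Ge}), with a different compactification for each block size. The clock is built with the classical tools of L\'evy systems \cite{BJ,Sh}, and conditioning on the whole path of the type is \c{C}inlar's approach to Markov additive processes \cite{Ci}. Structure theorems in a similar spirit were obtained by Ikeda, Nagasawa and Watanabe \cite{INW} for branching particle systems, where a particle waits before it branches, and by Dynkin, Kuznetsov and Skorokhod \cite{DKS} for superprocesses.

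\section{Exchangeable partitions with arbitrary types}

This section adapts Kingman's theory to our setting. The arguments are variations on those in \cite{Al,RFC}; see also \cite{Du} for real types. Throughout, kernels are countable sums of finite Borel kernels, and $[n]=\{1,\ldots,n\}$.

\subsection{Two kinds of partitions}

Let $E$ be a standard Borel space and $\partial$ an extra point. When $E$ has a metric $d$, we put $d(a,\partial)=\infty$. A {\it mass-partition} is a sequence $\x=((x_j,a_j))_{j\geq1}$ with $x_1\geq x_2\geq\cdots\geq0$ and $\sum x_j\leq1$, where $a_j\in E$ if $x_j>0$ and $a_j=\partial$ otherwise. Ties are broken by a fixed Borel order on $E$. We set $x_0=1-\sum_{j\geq1}x_j$ and $a_0=\partial$, and write $\MM(E)$ for the space of mass-partitions.

For $L\subseteq\N$, let $\PP_L(E)$ be the space of partitions of $L$ in which each block with at least two elements has a type in $E$. We abbreviate $\PP_{[n]}$ to $\PP_n$ and $\PP_\N$ to $\PP$. For $\gamma\in\PP_L(E)$, we write $i\sim j$ if $i$ and $j$ are in the same block, and $\gamma(i)$ for the type of the block of $i$, with $\gamma(i)=\partial$ for a singleton. An injection $\sigma:L'\to L$ defines the {\it pull-back} $\gamma^\sigma\in\PP_{L'}(E)$, whose blocks are the non-empty preimages of those of $\gamma$; they keep their types unless they are singletons. The restriction $\gamma_{|L'}$ is a special case. We view $\PP(E)$ as the projective limit of the spaces $\PP_n(E)$, each of which is a finite disjoint union of powers of $E$. In particular it is compact and metrizable when $E$ is.

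The symbol $\one_a$ denotes the partition with a single block of type $a$, and also the mass-partition with a single unit mass of type $a$. The partition of $\N$ into $\{m\}$ and a block of type $a$ is denoted by $\epsilon_{m,a}$. Finally
$$\Sigma_n=\{\gamma\in\PP(E): [n]\hbox{ is not contained in a block of }\gamma\}.$$

\subsection{Paintboxes}

Given $\x\in\MM(E)$, let each integer choose independently an index $j\geq0$ with probability $x_j$. Those which choose the same $j\geq1$ form a block of type $a_j$, and those which choose $0$ are singletons. The law $\rho_\x$ of the result is the {\it paintbox} based on $\x$. We write $\rho_{\x,j}$ for the law obtained when the integer $1$ is forced to choose $j$, so that $\rho_\x=\sum_{j\geq0}x_j\rho_{\x,j}$. If the blocks of $\gamma$ have asymptotic frequencies, then $|\gamma|\in\MM(E)$ lists the positive ones with their types. {\it Exchangeable} means invariant under pull-backs by finite permutations. An exchangeable probability is then invariant under all injections of $\N$ into itself.

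\begin{lemma}\label{L1}
If $\gamma$ is an exchangeable random element of $\PP(E)$, then $|\gamma|$ exists a.s., and the conditional law of $\gamma$ given $|\gamma|$ is $\rho_{|\gamma|}$.
\end{lemma}

\proof Attach independent uniform variables to the blocks, and let $V_i$ be the pair formed by the variable of the block of $i$ and by $\gamma(i)$. By de Finetti's theorem, the $V_i$ are i.i.d. given their directing measure. As $i\sim j$ if and only if $V_i=V_j$, the conditional law of $\gamma$ is the paintbox based on the masses and types of the atoms of that measure. The law of large numbers identifies these with $|\gamma|$. \QED

\begin{lemma}\label{L2}
Let $D$ be a Borel subset of a compact metric space, and $a\in D$. A measure $\mu$ on $\PP(D)$ is exchangeable and satisfies
\begin{equation}\label{mucond}
\mu(\{\one_a\})=0,\qquad \mu\big(1\not\sim2\hbox{ or }d(a,\gamma(1))\geq\varepsilon\big)<\infty\quad\hbox{for all }\varepsilon>0
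\end{equation}
if and only if
\begin{equation}\label{mu}
\mu=c\sum_{m\geq1}\delta_{\epsilon_{m,a}}+\int\rho_\x\,\nu(\dd\x),
\end{equation}
where $c\geq0$ and $\nu$ is a measure on $\MM(D)$ such that
\begin{equation}\label{nucond}
\nu(\{\one_a\})=0,\qquad\int\Big(1-\sum_{j\geq1}x_j^2\,\ind_{\{d(a,a_j)<\varepsilon\}}\Big)\nu(\dd\x)<\infty\quad\hbox{for all }\varepsilon>0.
\end{equation}
In that case $c=\mu(\{\epsilon_{1,a}\})$, and $\nu$ is the image by $\gamma\mapsto|\gamma|$ of the restriction of $\mu$ to $\{|\gamma|\neq\one_a\}$.
\end{lemma}

\proof Under \eqref{mu}, the second quantity in \eqref{mucond} is $2c$ plus the integral in \eqref{nucond}, and the last assertion is clear. So we need only establish \eqref{mu} for an exchangeable $\mu$ which satisfies \eqref{mucond}.

The restriction $\mu_n$ of $\mu$ to $\Sigma_n$ has mass at most $(n-1)\mu(\Sigma_2)$, and its pull-back by $i\mapsto n+i$ is exchangeable. Lemma \ref{L1} shows that $\x=|\gamma|$ exists $\mu$-a.e. and that
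$$\int(1-x_1)\,\dd\mu_n\leq\int\Big(1-\sum_{j\geq1}x_j^2\Big)\dd\mu_n=\mu_n(n+1\not\sim n+2)\leq\mu(\Sigma_2).$$
Letting $n\to\infty$, we see that $\mu$ is finite on $\{x_1\leq1-\delta\}$ for every $\delta>0$. By Lemma \ref{L1}, its restriction to $\{x_1<1\}$ is a mixture of paintboxes. So is its restriction to the partitions with one block.

On $\{x_1=1\}$, the integers $3,4,\ldots$ lie in one block $\mu_2$-a.e. By exchangeability, for a.e. $\gamma$ with $x_1=1$, whenever $i\not\sim j$ all the other integers lie in one block. If $\gamma$ has several blocks, take $j$ in the infinite block and $i$ outside it; we find that $\gamma=\epsilon_{i,a'}$ for some $a'$. The finite measure $\chi(G)=\mu(\{\epsilon_{i,a'}:a'\in G\})$ does not depend on $i$. Summing over $i\geq2$ and using \eqref{mucond}, we conclude that $\chi$ is carried by $\{a\}$. \QED

\begin{lemma}\label{L3}
Let $(\pi(t),t\geq0)$ be an exchangeable right-continuous process of partitions of $\N$ which starts from one block and gets finer with time. Then a.s., for all $t$, every block of $\pi(t)$ and of $\pi(t-)$ is infinite or a singleton.
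\end{lemma}

\proof Let $\tau(j)$ be the time at which $j\geq2$ is separated from $1$. These times are exchangeable, hence conditionally i.i.d. Thus a.s., for every $j$, infinitely many $l$ satisfy $\tau(l)\geq\tau(j)$. Apart from $1$ itself, the block of $1$ is $\{j:\tau(j)>t\}$ in $\pi(t)$ and $\{j:\tau(j)\geq t\}$ in $\pi(t-)$. The same argument applies to every other integer. \QED

\section{The structure of fragmentations with arbitrary types}

\subsection{Definitions and main result}

Let $(q_t(a),t\geq0,a\in E)$ be exchangeable probabilities on $\PP(E)$. They define kernels $P_t$ on each $\PP_L(E)$: every block $B$ with a type $a\in E$ is replaced, independently of the others, by the restriction to $B$ of a sample from $q_t(a)$. By exchangeability, $P_t$ commutes with pull-backs.

\begin{definition}\label{D1}
The family $q$ is a {\bf homogeneous fragmentation with types in $E$} if $(t,a)\mapsto q_t(a)$ is measurable and $q_t(a)P_s=q_{t+s}(a)$ for all $s,t\geq0$ and $a\in E$.
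\end{definition}

Then $(P_t)$ is a semigroup. This is the definition of \cite{Be}, without the finiteness of $E$ and without any condition on the paths. It also covers mass-fragmentations. Indeed, by Lemma \ref{L1}, $q_t(a)$ is equivalent to a law $Q_t(a)$ on $\MM(E)$, and splitting a paintbox by independent paintboxes gives the paintbox based on the products of the masses. So the identity in Definition \ref{D1} is the Chapman--Kolmogorov equation for independent fragments such that a mass $m$ of type $a$ becomes, after time $t$, $m$ times a sample from $Q_t(a)$.

We now introduce the objects which classify fragmentations. A {\it system} consists of the following.

\smallskip
\noindent$\bullet$ A compact metric space $F$ and a Borel set $D\subseteq F$. Types in $D$ are called {\it stable}, the others {\it unstable}.

\smallskip
\noindent$\bullet$ A Borel function $c:F\to\R_+$ and a kernel $\nu$ from $F$ to $\MM(D)$. If $a$ is stable, $\nu_a$ satisfies \eqref{nucond}. If $a$ is unstable, $c_a=0$ and $\nu_a$ is a probability. In both cases we define $\mu_a$ from $(c_a,\nu_a)$ by \eqref{mu}.

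\smallskip
\noindent$\bullet$ A Markov process $J$ with lifetime $\zeta$, given by a Borel family of laws $(\mathbf P_a)_{a\in D}$. Under $\mathbf P_a$, it starts from $a$, is right-continuous and $D$-valued on $[0,\zeta)$, has left limits in $F$ on $(0,\zeta)$, and equals $\partial$ from time $\zeta$ on. It is strong Markov in its augmented right-continuous filtration $(\F_t)$. Shifts are denoted by $\theta_t$.

\smallskip
\noindent$\bullet$ A continuous additive functional $H$ of $J$, called the {\it clock}. By this we mean an adapted family of Borel functionals of the path which a.s. is continuous, nondecreasing and finite on $[0,\zeta)$, with $H_0=0$ and $H_t=H_{\zeta-}$ for $t\geq\zeta$, and such that for each $s$, a.s. on $\{s<\zeta\}$, $H_{s+t}=H_s+H_t\circ\theta_s$ for all $t$.

\smallskip
Additivity persists at any random time $T$ such that the law of $\theta_TJ$ on $\{T<\zeta\}$ is a mixture of the $\mathbf P_a$. Indeed, Fubini's theorem applied to both paths gives, a.s. and for almost every small $s$,
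$$H_{T+s+t}-H_{T+s}=H_t\circ\theta_{T+s}=(H_{s+t}-H_s)\circ\theta_T\quad\hbox{for all }t,$$
and we let $s\to0$.

Next, let $\lambda_a$ be the restriction to $(D\cup\{\partial\})\setminus\{a\}$ of the image of $\mu_a$ by $\gamma\mapsto\gamma(1)$:
$$\lambda_a=c_a\delta_\partial+\int\sum_{j\geq0}x_j\,\ind_{\{a_j\neq a\}}\,\delta_{a_j}\,\nu_a(\dd\x).$$
The rate at which two tagged points are separated is $r(a)=\mu_a(\Sigma_2)$. We set
$$\Lambda_t=\int_0^tr(J_s)\,\dd H_s+\sum_{0<s<t,\ J_{s-}\notin D}r(J_{s-})\quad(t\leq\zeta),\qquad I=\{t\in(0,\infty):t\leq\zeta,\ \Lambda_t<\infty\}.$$
We use the general theory of processes as in \cite{DM}. In particular, a point measure $\xi$ has {\it compensator} $\tilde\xi$ if $\tilde\xi$ is predictable and $\E\int Y\dd\xi=\E\int Y\dd\tilde\xi$ for every predictable $Y\geq0$.

\begin{definition}\label{D2}
A system is {\bf admissible} if the following holds under every $\mathbf P_a$.

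\noindent{\rm(A1)} Almost surely, $(0,\zeta)\subseteq I$ and $J_{t-}$ exists in $F$ for all $t\in I$.

\noindent{\rm(A2)} The point measure $\sum_{t\in I,\,J_t\neq J_{t-}}\delta_{(t,J_t)}$ has compensator $C(\dd t)\lambda_{J_{t-}}(\dd a')$, where
$$C(\dd t)=\dd H_t+\sum_{s\in I,\ J_{s-}\notin D}\delta_s(\dd t).$$
\end{definition}

Thus $C$ follows the clock, and advances by one unit whenever an unstable type is reached. Nothing is required at time $\zeta$ when $\Lambda_\zeta=\infty$; this is the case where the tagged fragment has dwindled to nothing. In the following statement, a map between type spaces acts on partitions, and on their laws, by changing the types.

\begin{theorem}\label{T1}
{\rm(i)} Every admissible system generates, by the construction of Section \ref{Spoisson}, a homogeneous fragmentation with types in $F$.

\noindent{\rm(ii)} Conversely, let $q$ be any homogeneous fragmentation with types in a standard Borel space $E$. There are an admissible system, generating a fragmentation $\bar q$, and a Borel map $\iota:E\to F$ such that for every $a\in E$,
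\begin{equation}\label{embed}
\iota q_t(a)=\bar q_t(\iota a)\quad\hbox{for all but countably many }t,
\end{equation}
and $\iota a=\iota a'$ only if $q_t(a)=q_t(a')$ for almost every $t$. If $E$ is Polish and $q_t(a)\to\delta_{\one_a}$ weakly as $t\downarrow0$ for every $a$, then $\iota$ is injective and \eqref{embed} determines $q$. If $E$ is compact metric and $(P_t)$ is a Feller semigroup, one can take $F=D=E$ and $\bar q=q$.

\noindent{\rm(iii)} Two admissible systems on $F$ generate the same fragmentation if and only if they have the same set $D$, the same $\nu_a$ for $a\notin D$, the same laws $\mathbf P_a$, and, $\mathbf P_a$-a.s. for every $a\in D$, the same measures $c_{J_t}\dd H_t$ and $\nu_{J_t}(\dd\x)\dd H_t$.
\end{theorem}

Part (i) is proved in Section \ref{Spoisson}, part (ii) in Sections \ref{Scomplete} and \ref{Srates}, and part (iii) in Section \ref{Sunique}. We shall need a form of the conditional Borel--Cantelli lemma.

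\begin{lemma}\label{L4}
Let $N$ be a simple point measure on $(0,\infty)$ with a compensator $\tilde N$ whose atoms have mass at most $1$. For each $t\leq\infty$, the events $\{N(0,t]<\infty\}$ and $\{\tilde N(0,t]<\infty\}$ coincide a.s.
\end{lemma}

\proof The predictable set $\{s:\tilde N(0,s)\leq k\}$ has $\tilde N$-mass at most $k+1$, so its $N$-mass is a.s. finite. Letting $k\to\infty$ gives one inclusion. The other follows by exchanging $N$ and $\tilde N$. \QED

\subsection{Poissonian construction}\label{Spoisson}

Fix an admissible system. We first generate the events which affect the block of $1$. Consider the measure on pairs $(\x,j)$, $j\geq0$, given by
$$\nu^*_a(\dd\x,\{j\})=x_j\,\nu_a(\dd\x)+c_a\,\ind_{\{j=0\}}\,\delta_{\one_a}(\dd\x).$$
Disintegrating it with respect to $a_j$, measurably in $a$, we can write
$$\nu_a^*=\nu_a^\circ+\int\lambda_a(\dd a')\,\kappa_{a,a'},$$
where $\nu_a^\circ$ is carried by $\{a_j=a\}$ and $\kappa_{a,a'}$ is a probability carried by $\{a_j=a'\}$. Put
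$$\mu_a^\circ=c_a\sum_{m\geq2}\delta_{\epsilon_{m,a}}+\int\rho_{\x,j}\,\dd\nu_a^\circ,\qquad\mu_{a,a'}=\int\rho_{\x,j}\,\dd\kappa_{a,a'}.$$
Note that $\mu_a^\circ=0$ if $a$ is unstable. As $\rho_{\one_a,0}=\delta_{\epsilon_{1,a}}$, we have
\begin{equation}\label{disint}
\mu_a=\mu_a^\circ+\int\lambda_a(\dd a')\,\mu_{a,a'}.
\end{equation}

Conditionally on $J$, let $\xi$ be the point measure on $I\times\PP(D)$ made of the following independent parts: a Poisson measure with intensity $\dd H_t\,\mu^\circ_{J_t}(\dd\gamma)$, and, at each $s\in I$ with $J_s\neq J_{s-}$, one atom whose mark has law $\mu_{J_{s-},J_s}$. Its conditional intensity is
$$\Gamma(\dd t,\dd\gamma)=\dd H_t\,\mu^\circ_{J_t}(\dd\gamma)+\sum_{s\in I,\ J_s\neq J_{s-}}\delta_s(\dd t)\,\mu_{J_{s-},J_s}(\dd\gamma).$$
We write $\P_a$ for the law of $(J,\xi)$ when $J_0=a$, and $(\G_t)$ for its augmented right-continuous filtration. This law is unchanged when all the marks are pulled back by a finite permutation which fixes $1$.

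\begin{lemma}\label{L5}
Under $\P_a$, the pair $(J,\xi)$ has the following properties.

\noindent{\rm(P1)} $J$ has law $\mathbf P_a$ and is strong Markov in $(\G_t)$.

\noindent{\rm(P2)} The atoms $(t,\Delta_t)$ of $\xi$ occur at distinct times of $I$, which include the jump times of $J$ in $I$, and $\Delta_t(1)=J_t$.

\noindent{\rm(P3)} The $(\G_t)$-compensator of $\xi$ is $C(\dd t)\mu_{J_{t-}}(\dd\gamma)$.

\noindent Moreover, for every $(\G_t)$-stopping time $T$, on $\{T<\zeta\}$ and given $\G_T$, the pair shifted by $T$ has law $\P_{J_T}$.
\end{lemma}

\proof Property (P2) holds by construction. The conditional law of $\xi$ up to time $t$ depends only on $J$ up to time $t$, so $\E(Z\mid J)$ is $\F_t$-measurable whenever $Z$ is $\G_t$-measurable. Let now $Z\geq0$ be bounded, $\G_T$-measurable and zero off $\{T<\zeta\}$. The increasing process $V_t=\E(Z\ind_{\{T\leq t\}}\mid J)$ is $(\F_t)$-adapted. By optional projection in $(\F_t)$, for every Borel $\psi\geq0$,
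$$\E\big(Z\psi(\theta_TJ)\big)=\E\int\psi(\theta_tJ)\,\dd V_t=\E\int\mathbf E_{J_t}(\psi)\,\dd V_t=\E\big(Z\,\mathbf E_{J_T}(\psi)\big).$$
This is (P1), and it implies that $H$ is additive at $T$. Given $J$, the measure $\xi$ has independent increments. Approximating $T$ from above by discrete times, we see that given $J$ and $\G_T$, the atoms after $T$ are still generated by the rule above. Since $H$ is additive at $T$ and $\Lambda_T<\infty$, this rule, once shifted, is the one attached to the path $\theta_TJ$. The last assertion follows.

Let $Y_t(\gamma)\geq0$ be $(\G_t)$-predictable. Then $\hat Y_t(\gamma)=\E(Y_t(\gamma)\mid J)$ is $(\F_t)$-predictable, and $\E(\int Y\dd\xi\mid J)=\int\hat Y\dd\Gamma$. Indeed, for $Y=Z\ind_{(s,u]}(t)\phi(\gamma)$ with $Z$ measurable for $\G_s$, this follows from the independence of the increments, and it extends by a monotone class argument because $\Gamma$ is sigma-finite. By (A2) and \eqref{disint},
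$$\E\int\hat Y\dd\Gamma=\E\int\hat Y_t(\gamma)\,C(\dd t)\mu_{J_{t-}}(\dd\gamma).$$
On the right we may replace $\hat Y$ by $Y$, as the integrator is a function of $J$. This proves (P3). \QED

Since $\mu_a(\Sigma_n)\leq(n-1)r(a)$, Lemma \ref{L4} and (A1) show that $\xi((0,t]\times\Sigma_n)<\infty$ for $t<\zeta$. Let $\tau_n$ be the time of the first atom with mark in $\Sigma_n$, and $\tau(j)$ that of the first atom whose mark separates $j$ from $1$. We claim that $\tau(j)\leq\zeta$. If $\zeta\in I$, then $\Delta_\zeta(1)=\partial$, so $\Delta_\zeta$ isolates $1$. If $\zeta$ is finite and not in $I$, then $\Lambda_\zeta=\infty$, and by Lemma \ref{L4} infinitely many atoms separate $j$ from $1$.

We now define a process $\Pi^n$ in $\PP_n(D)$. At time $t$, the block of $1$ is $\{1\}\cup\{2\leq j\leq n:\tau(j)>t\}$, with type $J_t$ unless it is a singleton. The integers with $\tau(j)=t$ are grouped into blocks, and given types, according to $\Delta_t$. Each new block $B$ with a type $a'\in D$ then evolves by the same rule. It uses an independent pair with law $\P_{a'}$, in which $j\in B$ plays the part of $j-\min B+1$. The recursion ends because new blocks are smaller.

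We sample the pair used by $B$ as a fixed Borel function of $a'$ and of a uniform variable attached to the integer $\min B$, these variables being independent of each other and of $(J,\xi)$. Then $\Pi^n$ is the restriction of $\Pi^{n+1}$, and we obtain a right-continuous process $\Pi$ in $\PP(D)$.

\medskip
\proofof{Theorem \ref{T1}(i)} For $a\in D$, let $q_t(a)$ be the law of $\Pi(t)$ under $\P_a$. It is jointly measurable. We show by induction on $n$ that $\Pi^n$ is an exchangeable process, and that it is Markov with kernels $P_t$. There is nothing to prove for $n=1$.

Before $\tau_n$, we have $\Pi^n(t)=\one_{J_t}$, and $\Pi^n(\tau_n)$ is the restriction of $\Delta_{\tau_n}$. By (P3), for an $(\F_t)$-predictable $Y\geq0$ and a Borel $\phi\geq0$,
$$\E_a\big(Y_{\tau_n}\phi(\Delta_{\tau_n}),\tau_n<\infty\big)=\E_a\int_{(0,\tau_n]}Y_t\,C(\dd t)\int_{\Sigma_n}\phi\,\dd\mu_{J_{t-}}.$$
The right side does not change when $\phi$ is composed with a permutation of $[n]$. So $\Pi^n$ stopped at $\tau_n$ is exchangeable.

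Given the stopped process, the blocks evolve independently after $\tau_n$, and a block $B$ of type $a'$ evolves as $\Pi^{\#B}$ under $\P_{a'}$, relabelled increasingly. This follows from Lemma \ref{L5} and the invariance under permutations fixing $1$. By the induction hypothesis, the order of the relabelling is immaterial. Hence $\Pi^n$ is exchangeable. The Markov property at time $t$ follows on $\{t<\tau_n\}$ from Lemma \ref{L5}, and on $\{\tau_n\leq t\}$ from the induction hypothesis, applied to each block at time $t-\tau_n$.

Finally, for $a\notin D$, we put $q_t(a)=\mu_aP_t$, which makes sense because $\mu_a$ is a probability on $\PP(D)$. Then $q$ satisfies Definition \ref{D1}. \QED

The proof also gives, for $a\in D$ and $\phi$ bounded and measurable on $\PP_n(D)$,
\begin{equation}\label{rec}
P_t\phi(\one_a)=\E_a\big(\phi(\one_{J_t}),t<\tau_n\big)+\E_a\big(P_{t-\tau_n}\phi((\Delta_{\tau_n})_{|[n]}),\tau_n\leq t\big).
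\end{equation}
The last term involves only blocks with fewer than $n$ elements. So, by induction, \eqref{rec} determines $q$ on $D$ from the laws of the triples $(J,\tau_n,\Delta_{\tau_n})$. These can be recognized as follows.

\begin{lemma}\label{L6}
Fix an admissible system and $a\in D$. All the pairs $(J,\xi)$ which are adapted to some filtration $(\G_t)$ and satisfy {\rm(P1)--(P3)} give the same law to $(J,\tau_n,\Delta_{\tau_n})$.
\end{lemma}

\proof Let $Z=\prod_kf_k(J_{t_k})$ be a finite product, with Borel functions $0\leq f_k\leq1$, and set
$$Z_t(a')=\prod_{t_k<t}f_k(J_{t_k})\ \mathbf E_{a'}\Big(\prod_{t_k\geq t}f_k(J_{t_k-t})\Big),\qquad a'\in D\cup\{\partial\},$$
where $J\equiv\partial$ under $\mathbf P_\partial$. This function is predictable, and by (P1), $Z_t(J_t)$ is the optional projection of $Z$. Let $\phi\geq0$ be a bounded Borel function which vanishes off $(0,\infty)\times\Sigma_n$, and $Y_t(\gamma)=\ind_{\{t\leq\tau_n\}}\phi(t,\gamma)$.

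By (P2) and (P3), condition (A2) holds in $(\G_t)$. Hence, by \eqref{disint}, $\xi$ and $\Gamma$ give the same expectation to predictable functions. Both are optional and carried by $\{\gamma(1)=J_t\}$. Therefore
$$\E\Big(Z\int Y\dd\xi\Big)=\E\int Z_t(\gamma(1))Y_t(\gamma)\,\dd\xi=\E\int Z_t(\gamma(1))Y_t(\gamma)\,\dd\Gamma=\E\Big(Z\int Y\dd\Gamma\Big).$$
It follows that the conditional law $m$ of $(\tau_n,\Delta_{\tau_n})$ given $J$ satisfies, on $(0,\infty)\times\Sigma_n$,
$$m(\dd t,\dd\gamma)=\big(1-m((0,t)\times\Sigma_n)\big)\,\Gamma(\dd t,\dd\gamma).$$
Now $\Gamma((0,t]\times\Sigma_n)<\infty$ for $t<\zeta$. Indeed, in the construction this is the conditional mean of a sum of independent Bernoulli and Poisson variables, and the sum is a.s. finite. By Gronwall's lemma, the equation determines $m$ on $(0,\zeta)$. It then determines $m$ at $\zeta$, and $\Gamma$ vanishes afterwards. \QED

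\subsection{Completion of the type space}\label{Scomplete}

We shall extract an admissible system from any fragmentation of the following kind.

\begin{definition}\label{D3}
Let $q$ be a homogeneous fragmentation with types in a compact metric space $F$, and $D=\{a:q_0(a)=\delta_{\one_a}\}$. We call $q$ {\bf regular} if every $q_0(a)$ is carried by $\PP(D)$, and if for each $a\in D$ there is a c\`adl\`ag process $\Pi$ in $\PP(F)$, started from $\one_a$, such that:

\noindent$\bullet$ $\Pi$ stays in $\PP(D)$ and is strong Markov with semigroup $(P_t)$ in its augmented right-continuous filtration $(\G_t)$;

\noindent$\bullet$ for every predictable time $T>0$, on $\{T<\infty\}$, the law of $\Pi(T)$ given $\G_{T-}$ is $P_0(\Pi(T-),\cdot)$.
\end{definition}

Feller fragmentations are regular, with $D=F$. In general we rely on Ray's theorem (see Sections 3 and 5 of \cite{Ge}), which reads as follows. Let $(U^\alpha)$ be a Markov resolvent on a compact metric space $K$ which maps $\mathcal C(K)$ into itself. Assume that the points of $K$ are separated by the continuous $g\geq0$ such that, for some $\alpha$, $\beta U^{\alpha+\beta}g\leq g$ for all $\beta>0$. Then $(U^\alpha)$ is the resolvent of a unique Markov semigroup $(P_t)_{t\geq0}$ which is weakly right-continuous in $t$. Every $P_t(z,\cdot)$ is carried by $K_0=\{z:P_0(z,\cdot)=\delta_z\}$. The semigroup has a c\`adl\`ag strong Markov realization $X$ which stays in $K_0$, and at a predictable time $T>0$, the law of $X_T$ given the strict past is $P_0(X_{T-},\cdot)$.

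\begin{proposition}\label{P1}
Let $q$ be a homogeneous fragmentation with types in $E$. There are a compact metric space $F$, a Borel map $\iota:E\to F$ and a regular fragmentation $\bar q$ with types in $F$ such that \eqref{embed} holds, and $\iota a=\iota a'$ only if $q_t(a)=q_t(a')$ for almost every $t$.
\end{proposition}

\proof Let $U^\alpha=\int_0^\infty\e^{-\alpha t}P_t\,\dd t$. Call a bounded measurable $g\geq0$ on $\PP_n(E)$ {\it supermedian} if for some integer $\alpha\geq1$, $\e^{-\alpha t}P_tg\leq g$ for all $t$. For a function $f$ on $E$ and $B\subseteq[n]$ with $\#B\geq2$, let $f^B(\gamma)=f(a)$ if $B$ lies in a block of $\gamma$ of type $a$, and $f^B(\gamma)=0$ if $B$ lies in no block.

Say that $f$ has {\it order} $m$ if $f^{[m]}$ is supermedian on $\PP_m(E)$. Then $f^B$ is supermedian whenever $\#B\geq m$, since $P_t$ commutes with pull-backs and only refines partitions. The constant $1$ has order $2$. If $g\geq0$ is bounded and measurable on $\PP_n(E)$, then $f(a)=U^\alpha g(\one_a)$ has order $n$, because $U^\alpha g$ is supermedian and $f^{[n]}\leq U^\alpha g$, with equality on the partitions with one block.

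\step{Step 1: the spaces.} Put $\mathcal R_1=\{1\}$. For $n\geq2$, let $\mathcal R_n$ be the smallest set of functions on $E$ which contains $\mathcal R_{n-1}$, and contains $a\mapsto U^\alpha g(\one_a)$ for every rational $\alpha>0$ and every function $g$ on $\PP_n(E)$ of one of two forms: the indicator of a member of a fixed countable generating algebra, or a finite product of functions $f^B$ with $f\in\mathcal R_{\#B}$. The set $\mathcal R_n$ is countable and its members have order $n$. Let $\mathcal R_\infty=\bigcup\mathcal R_n$.

For $n\leq\infty$, put $\iota_n(a)=(f(a))_{f\in\mathcal R_n}$, and let $F_n$ be the closure of $\iota_n(E)$ in the product topology. It is compact and metrizable. We set $F=F_\infty$, which is the projective limit of the $F_n$, and $\iota=\iota_\infty$. Thanks to the indicators, the last assertion of the statement follows by Laplace inversion.

For $L\subseteq\N$, let $K_L$ be the space of partitions of $L$ in which each block $B$ carries a point of $F_{\#B}$. Pull-backs are defined through the projections between the $F_m$. Each $K_n=K_{[n]}$ is compact and metrizable, and so is their projective limit $K=K_\N$. The natural map $\PP_n(E)\to K_n$, still denoted by $\iota$, has a dense image.

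The functions $f^B$ with $f\in\mathcal R_{\#B}$ are continuous on $K_n$ and separate its points. The Stone--Weierstrass theorem then has two consequences. First, the finite products of these functions are total in $\mathcal C(K_n)$. Hence, for $g\in\mathcal C(K_n)$ and rational $\alpha$,
\begin{equation}\label{cont}
U^\alpha(g\circ\iota)(\one_a)\hbox{ is a continuous function on $F_n$, evaluated at }\iota_n(a).
\end{equation}
Second, the set $\mathcal V_n$ of those $g\in\mathcal C(K_n)$ for which $g\circ\iota$ is supermedian is total as well. Indeed, it is a convex cone which is stable under minima, contains $1$ and separates points.

\step{Step 2: the kernels.} Let $z\in F_n$ and $\iota_n(a_k)\to z$. For $g\in\mathcal V_n$ and a suitable $\alpha$, the functions $t\mapsto\e^{-\alpha t}P_t(g\circ\iota)(\one_{a_k})$ are nonincreasing and uniformly bounded. By \eqref{cont}, their Laplace transforms converge at rational points, to limits which depend only on $z$. By Helly's theorem, they converge outside a countable set to a right-continuous nonincreasing function which depends only on $z$.

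Apply this to a countable total subset of $\mathcal V_n$. As $K_n$ is compact, we get probabilities $\bar q^{\,n}_t(z)$ on $K_n$, weakly right-continuous in $t$, such that whenever $\iota_n(a_k)\to z$,
\begin{equation}\label{conv}
\iota\big(q_t(a_k)_{|[n]}\big)\longrightarrow\bar q^{\,n}_t(z)\quad\hbox{for all but countably many }t.
\end{equation}
By passage to the limit and right-continuity, they are exchangeable and consistent in $n$. For $z\in F$, let $\bar q_t(z)$ be their projective limit. Constant sequences in \eqref{conv} give \eqref{embed}. Splitting blocks independently according to these laws defines probabilities $\bar P_t(\gamma,\cdot)$ on each $K_L$, which are weakly right-continuous in $t$ and commute with pull-backs.

\step{Step 3: Ray's theorem.} Let $\bar U^\alpha=\int_0^\infty\e^{-\alpha t}\bar P_t\,\dd t$. If $\gamma_k\in\PP_n(E)$ and $\iota\gamma_k\to\gamma$ in $K_n$, then \eqref{conv}, applied to each block, shows that $U^\alpha(g\circ\iota)(\gamma_k)\to\bar U^\alpha g(\gamma)$ for $g\in\mathcal C(K_n)$. This holds for every such sequence, and $\iota$ has a dense image. So $\bar U^\alpha g$ is continuous and $(\bar U^\alpha g)\circ\iota=U^\alpha(g\circ\iota)$.

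By density, $(\bar U^\alpha)$ satisfies the resolvent equation, and each $g\in\mathcal V_n$ satisfies $\beta\bar U^{\alpha+\beta}g\leq g$ for some $\alpha$ and all $\beta$. Since $\bigcup\mathcal C(K_n)$ is dense in $\mathcal C(K)$, Ray's theorem applies on $K$. By Laplace inversion, the semigroup which it provides is $(\bar P_t)$.

Let $\PP^\circ$ be the set of partitions whose blocks are singletons or infinite, the latter having types in $F$. It is a subset of both $K$ and $\PP(F)$, and the two induce the same topology on it. By Lemma \ref{L1}, it carries every $\bar q_t(z)$. So $\bar q$ is a homogeneous fragmentation with types in $F$. A point of $\PP^\circ$ is in $K_0$ if and only if all its types are in $D=\{z:\bar q_0(z)=\delta_{\one_z}\}$. By Lemma \ref{L3}, the Ray process started from $\one_z$, $z\in D$, stays in $\PP^\circ$ together with its left limits. Thus it has the properties required in Definition \ref{D3}. \QED

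\subsection{The clock and the splitting rates}\label{Srates}

\begin{proposition}\label{P2}
Every regular fragmentation $q$ with types in $F$ is generated by an admissible system on $F$, whose set of stable types is that of Definition \ref{D3}.
\end{proposition}

\proof In this proof, $\P_a$ is the law of the process $\Pi$ of Definition \ref{D3}.

\step{Step 1: the block of $1$.} Let $B(t)$ be the block of $\Pi(t)$ which contains $1$, $J_t=\Pi(t)(1)$ its type, and $\zeta=\inf\{t:B(t)=\{1\}\}$. The predictable set $I'=\{t>0:B(t-)\neq\{1\}\}$ lies between $(0,\zeta)$ and $(0,\zeta]$. For $t\in I'$, the limit $J_{t-}$ exists, and $B(t-)$ is infinite by Lemma \ref{L3}. Let $\Delta_t$ be the pull-back of $\Pi(t)$ by the increasing enumeration of $B(t-)$, and
$$\xi=\sum_{t\in I',\ \Delta_t\neq\one_{J_{t-}}}\delta_{(t,\Delta_t)}.$$
Then (P2) holds with $I'$ in place of $I$. For $n\geq2$, set
$$M_n=\{(a,\gamma)\in D\times\PP(D):\gamma\in\Sigma_n\hbox{ or }d(a,\gamma(1))\geq1/n\}.$$
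These sets increase to $\{(a,\gamma):\gamma\neq\one_a\}$. We record three facts.

\smallskip
\noindent(a) If $T$ is a stopping time, then on $\{T<\zeta\}$ and given $\G_T$, the pair $(J,\xi)$ shifted by $T$ is distributed as $(J,\xi)$ under $\P_{J_T}$. Indeed, the pull-back of $\Pi(T+\cdot)$ by the enumeration of $B(T)$ has law $\P_{J_T}$. In particular, the laws $\mathbf P_a$ of $J$ are as required in a system, and (P1) holds.

\smallskip
\noindent(b) If $T$ is predictable, then on $\{T\in I'\}$ and given $\G_{T-}$, the law of $\Delta_T$ is $q_0(J_{T-})$.

\smallskip
\noindent(c) If $t\in I'$, only finitely many $s\leq t$ satisfy $(J_{s-},\Delta_s)\in M_n$. Indeed, $J$ is c\`adl\`ag on $[0,t]$, and each atom with mark in $\Sigma_n$ removes from the block of $1$ an integer which is at most the $n$-th element of $B(t-)$.

\step{Step 2: compensators depend only on the type.} Fix a Borel set $M\subseteq M_n$. Let $N_t$ count the times $s\leq t$ with $(J_{s-},\Delta_s)\in M$, and let $T_k$ be the $k$-th of them. By (c), the $T_k$ exhaust these times, and each $t<\zeta$ is smaller than some $T_k$. By (b), $N$ does not jump at predictable times. So the compensators of the processes $N\wedge k$ are continuous. They increase to a compensator $A$ of $N$, which is finite and continuous on $[0,\zeta)$ and constant afterwards.

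Put $u_h(a)=\P_a(N_h\geq1)$ and $u_h(\partial)=0$. We claim that for $s\geq0$ and $t>0$, with $s_l=s+lt/m$,
\begin{equation}\label{approx}
A_{s+t}-A_s=\lim_{m\to\infty}\sum_{l=0}^{m-1}u_{t/m}(J_{s_l})\quad\hbox{in probability on }\{s+t<\zeta\}.
\end{equation}
Let $N'=N\wedge k$. Its compensator $A'$ is continuous and square-integrable. Write $\delta_l$ for increments over $(s_l,s_{l+1}]$. By (a),
$$\sum_l\ind_{\{s_l<T_k\}}u_{t/m}(J_{s_l})=\sum_l\E\big((\delta_lN')\wedge1\mid\G_{s_l}\big).$$
Removing the truncation at $1$ changes the sum by a term with mean $\E\sum_l(\delta_lN'-1)^+$. We can then replace $N'$ by $A'$. Removing the conditioning now changes the sum by a term with second moment at most $\E\sum_l(\delta_lA')^2$. Both errors tend to $0$ by dominated convergence. This proves \eqref{approx} on $\{s+t<T_k\}$ for every $k$, hence the claim.

The sums in \eqref{approx} are Borel functionals of $J$. For $s=0$ and rational $t$, choose a subsequence which converges $\mathbf P_a$-a.s. on $\{t<\zeta\}$ and depends measurably on $a$, and substitute $a=J_0$. Extending by continuity, we get a version of $A$ which is an adapted Borel functional of $J$, the same for all starting points. By the Markov property, the right side of \eqref{approx} equals $A_t\circ\theta_s$. Thus $A$ is a continuous additive functional of $J$. We denote it by $A^M$, and by $A^n$ when $M=M_n$.

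\step{Step 3: a common clock.} We use a device of Revuz \cite{Re}. Let
$$w_n(a)=\mathbf E_a\int_0^\zeta\e^{-s-A_s^n}\,\dd s>0.$$
The strong Markov property gives
$$\mathbf E_a\int_0^\zeta\e^{-t}w_n(J_t)\,\dd A_t^n=\mathbf E_a\int_0^\zeta\dd A_t^n\int_t^\zeta\e^{-s-(A_s^n-A_t^n)}\dd s=\mathbf E_a\int_0^\zeta\e^{-s}(1-\e^{-A_s^n})\,\dd s\leq1.$$
Therefore
$$H_t=t\wedge\zeta+\sum_{n\geq2}2^{-n}\int_0^{t\wedge\zeta}w_n(J_s)\,\dd A_s^n$$
is a continuous additive functional. It is strictly increasing on $[0,\zeta)$, and every $\dd A^M$ is absolutely continuous with respect to $\dd H$.

The density is a function of the type. This is Motoo's theorem (see \cite{Sh}), whose proof here is short. By Lebesgue's differentiation theorem, $\dd A_t^M=R_t\,\dd H_t$, where
$$R_t=\liminf_{m\to\infty}\frac{A^M_{t+1/m}-A^M_t}{H_{t+1/m}-H_t}.$$
By the zero-one law, $R_0$ is $\mathbf P_a$-a.s. equal to the constant $g_M(a)=\mathbf E_a(R_0)$. So $R_T=g_M(J_T)$ a.s. on $\{T<\zeta\}$ for every stopping time $T$. Taking $T=\inf\{t:H_t>u\}$ and integrating over $u$, we get $\dd A_t^M=g_M(J_t)\,\dd H_t$.

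\step{Step 4: the rates.} Call a Borel set $G\subseteq D$ {\it negligible} if $\int\ind_G(J_t)\,\dd H_t=0$ a.s. under every $\mathbf P_a$. Each $g_M$ is finite off a negligible set, and if $M,M'$ are disjoint, then $g_{M\cup M'}=g_M+g_{M'}$ off a negligible set.

With $M_1=\varnothing$, each $M_n\setminus M_{n-1}$ is Borel isomorphic to a closed subset of the Cantor set. So it has a countable generating algebra, that of the clopen sets, on which finite additivity implies countable additivity. Hence there is a kernel $\tilde\mu$ from $D$ to $\bigcup M_n$, finite on each $M_n$, such that $\tilde\mu_a(M)=g_M(a)$ for all $M$ in these algebras and all $a$ off a negligible set. By a monotone class argument, the point measure with atoms $(t,J_{t-},\Delta_t)$, $J_{t-}\in D$, has compensator $\dd H_t\,\tilde\mu_{J_{t-}}(\dd a',\dd\gamma)$.

Integrating the predictable function $\ind_{\{a'\neq J_{t-}\}}$ shows that $\tilde\mu_a=\delta_a\otimes\mu_a$ off a negligible set, on which we put $\mu_a=0$. Then every $\mu_a$, $a\in D$, satisfies \eqref{mucond}, and the part of $\xi$ where $J_{t-}\in D$ has compensator $\dd H_t\,\mu_{J_{t-}}(\dd\gamma)$.

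\step{Step 5: exchangeability.} The time $\tau_n$ of the first atom with mark in $\Sigma_n$ is also the first time at which $\Pi(t)\in\Sigma_n$. Let $\sigma$ be a permutation of $[n]$, extended by the identity. Replacing $\Pi$ by $\Pi^\sigma$, which has the same law, preserves $\tau_n$ and $J_{\tau_n-}$ and turns $\Delta_{\tau_n}$ into $\Delta_{\tau_n}^\sigma$. For Borel sets $G\subseteq D$ and $W\subseteq\Sigma_n$, the quantity
$$\P_a\big(\tau_n<\infty,\ J_{\tau_n-}\in G,\ \Delta_{\tau_n}\in W\big)=\E_a\int_0^{\tau_n}\ind_G(J_t)\,\mu_{J_t}(W)\,\dd H_t$$
is therefore unchanged when $W$ is replaced by its image $W^\sigma$. Take for $G$ the set where $\mu_\cdot(W)>\mu_\cdot(W^\sigma)$, and then the set where the opposite inequality holds. We find that a.s. $\mu_{J_t}(W)=\mu_{J_t}(W^\sigma)$ for $\dd H$-almost every $t<\tau_n$.

By (a), the same holds between any rational time and the next atom with mark in $\Sigma_n$. By (c), these intervals cover $(0,\zeta)$ up to a countable set. Thus $\mu_a(W)=\mu_a(W^\sigma)$ off a negligible set. Let $n$ and $\sigma$ vary, and let $W$ run over countable generating algebras. After putting $\mu_a=0$ on one more negligible set, every $\mu_a$ is exchangeable, since the partitions outside $\bigcup\Sigma_n$ are fixed by all permutations. Lemma \ref{L2} now provides $c_a$ and $\nu_a$ for $a\in D$, measurably in $a$.

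\step{Step 6: unstable types and admissibility.} For $a\notin D$, let $c_a=0$ and let $\nu_a$ be the law of $|\gamma|$ under $q_0(a)$, so that $\mu_a=q_0(a)$. The set $\{t\in I':J_{t-}\notin D\}$ is predictable and consists of jump times of $\Pi$. So it is a countable union of disjoint graphs of predictable times, at each of which $\xi$ has an atom. By (b) and Step 4, property (P3) holds, with $I'$ in place of $I$ in the definition of $C$.

It remains to see that $I=I'$. By (c) and Lemma \ref{L4}, $\Lambda_t<\infty$ for $t<\zeta$. By Lemma \ref{L4} again, $\Lambda_\zeta<\infty$ if and only if there are finitely many atoms with mark in $\Sigma_2$. These atoms occur exactly when the second smallest element of the block of $1$ leaves that block. When $\zeta<\infty$, their number is thus finite if and only if $B(\zeta-)\neq\{1\}$. Hence $I=I'$, and (A1) holds. Condition (A2) follows from (P2) and (P3), since the compensator is $(\F_t)$-predictable.

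The system is admissible, and $(J,\xi)$ satisfies (P1)--(P3). The strong Markov property of $\Pi$ at $\tau_n$ shows that $q$ satisfies \eqref{rec}. By Lemma \ref{L6}, $q$ agrees on $D$ with the fragmentation generated by the system. The two also agree off $D$, as $q_t(a)=q_0(a)P_t$. \QED

\proofof{Theorem \ref{T1}(ii)} The first assertion follows from Propositions \ref{P1} and \ref{P2}, and the Feller case from Proposition \ref{P2} alone. Suppose that $q_t(a)\to\delta_{\one_a}$ as $t\downarrow0$ for every $a$. Then $\iota$ is injective, hence a Borel isomorphism onto its image, and \eqref{embed} determines $q_t(a)$ for a dense set of times. This is enough, because $q_{t+s}(a)=q_t(a)P_s\to q_t(a)$ as $s\downarrow0$. \QED

\section{The tagged fragment and applications}

\subsection{Law of the tagged fragment}

Consider an admissible system and the process $\Pi$ of Section \ref{Spoisson}. The block of $1$ represents the fragment which contains a point picked at random. The following result extends Theorem 3 of \cite{Be}, and its version with loss of mass in \cite{St}, to arbitrary types.

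\begin{theorem}\label{T2}
Almost surely, the block of $1$ in $\Pi(t)$ is a singleton for $t\geq\zeta$, and for every $t<\zeta$ it has type $J_t$ and a positive asymptotic frequency $\e^{-S_t}$. The pair $(J,S)$ is a Markov additive process: on $\{t<\zeta\}$ and given $\G_t$, $(J_{t+\cdot},S_{t+\cdot}-S_t)$ is distributed as $(J,S)$ under $\P_{J_t}$. For $\beta>0$, on $\{t<\zeta\}$,
$$\E_a\big(\e^{-\beta S_t}\mid J\big)=\exp\Big(-\int_0^t\Psi_{J_s}(\beta)\,\dd H_s\Big)\prod_{s\leq t,\ J_s\neq J_{s-}}\int x_j^\beta\,\dd\kappa_{J_{s-},J_s},$$
where
$$\Psi_a(\beta)=c_a\beta+\int\sum_{j\geq1}\ind_{\{a_j=a\}}\,x_j(1-x_j^\beta)\,\nu_a(\dd\x).$$
\end{theorem}

\proof We have seen that $\tau(l)\leq\zeta$ for all $l\geq2$. Given $J$, generate $\xi$ in two stages. First draw the pairs $(\x,j)$, from a Poisson measure with intensity $\dd H_s\,\nu^\circ_{J_s}$ and from $\kappa_{J_{s-},J_s}$ at the jumps of $J$. Write $y_s=x_j$ for the pair drawn at time $s$. Then run the paintboxes $\rho_{\x,j}$ and add the atoms $\epsilon_{m,J_s}$, $m\geq2$.

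Given $J$ and the first stage, the times $\tau(l)$, $l\geq2$, are i.i.d. For $t<\zeta$, each exceeds $t$ with probability
$$\e^{-S_t}:=\exp\Big(-\int_0^tc_{J_s}\,\dd H_s\Big)\prod_{s\leq t}y_s.$$
By the Glivenko--Cantelli theorem, this is the frequency of the block of $1$, for all $t<\zeta$ at once. Only finitely many atoms separate $2$ from $1$ up to time $t$, so the integral and $\sum_{s\leq t}(1-y_s)$ are finite by the Borel--Cantelli lemma. Also $y_s>0$, because $a_j=J_s\neq\partial$. Hence $S_t<\infty$.

The Markov additive property follows from Lemma \ref{L5}, since $y_s$ is the frequency of the block of $1$ in $\Delta_s$. The last identity is the exponential formula for Poisson measures. \QED

\subsection{Uniqueness of the characteristics}\label{Sunique}

\proofof{Theorem \ref{T1}(iii)} By Lemma \ref{L2}, the two measures in the statement determine, and are determined by, $\dd H_t\,\mu_{J_t}(\dd\gamma)$. If two systems agree as stated, then properties (P1)--(P3) are the same for both. Lemma \ref{L6} and \eqref{rec} show that they generate the same fragmentation.

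Conversely, $q_0$ determines $D=\{a:q_0(a)=\delta_{\one_a}\}$, and $\nu_a$ for $a\notin D$. Next, $q$ determines the law of the right-continuous process $\Pi$, hence that of $(\Pi,J)$ by Theorem \ref{T2}. It therefore determines the $(\F_t)$-predictable process $p_t=\P_a(\tau_n\geq t\mid J)$. For $t<\zeta$, we have $p_t\geq\E_a(\e^{-(n-1)S_t}\mid J)>0$.

Let $Y_t(\gamma)\geq0$, $\gamma\in\PP_n(D)$, be $(\F_t)$-predictable and zero when $J_{t-}\notin D$ or $\gamma=\one_{J_{t-}}$. By (P3),
$$\E_a\sum_{0<t\leq\tau_n}Y_t\big(\Pi^n(t)\big)=\mathbf E_a\int_0^\zeta p_t\,\dd H_t\int Y_t(\gamma_{|[n]})\,\mu_{J_t}(\dd\gamma).$$
The left side depends only on $q$, and we may replace $Y$ by $Y\ind_{\{p>0\}}/p$. By uniqueness of compensators, $q$ determines the image of $\dd H_t\,\mu_{J_t}(\dd\gamma)$ by the restriction to $[n]$, outside $\{\gamma_{|[n]}=\one_{J_t}\}$. Since $n$ is arbitrary and $\mu_a(\{\one_a\})=0$, it determines $\dd H_t\,\mu_{J_t}(\dd\gamma)$. \QED

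When $E$ is finite and $q_t(a)\to\delta_{\one_a}$, the semigroup is Feller and all types are stable. A continuous additive functional of a finite Markov chain has the form $\int_0^th(J_s)\,\dd s$, and $h$ can be absorbed into $c$ and $\nu$. Then (A2) says that $J$ has jump rates $\lambda$. So Theorem \ref{T1} reduces to Proposition 1 of \cite{Be}.

\subsection{Countably many types}

Let now $E$ be countable. For each $a\in E$, take $c_a\geq0$ and a measure $\nu_a$ on $\MM(E)$ with
$$\nu_a(\{\one_a\})=0,\qquad\int\big(1-x_1\ind_{\{a_1=a\}}\big)\nu_a(\dd\x)<\infty.$$
This is the condition of \cite{Be}, and it is equivalent to \eqref{nucond} for the discrete topology. Define $\mu_a$ by \eqref{mu}. Say that a homogeneous fragmentation $q$ with types in $E$ {\it has rates} $(c,\nu)$ if for all $a\in E$, $n\geq2$ and $W\subseteq\PP_n(E)\setminus\{\one_a\}$,
$$\lim_{t\downarrow0}t^{-1}q_t(a)\big(\gamma_{|[n]}\in W\big)=\mu_a\big(\gamma_{|[n]}\in W\big).$$
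Consider the matrix
$$\Phi_{aa'}=2c_a\ind_{\{a=a'\}}+\int\Big(\ind_{\{a=a'\}}-\sum_{j\geq1}x_j^2\,\ind_{\{a_j=a'\}}\Big)\nu_a(\dd\x).$$
In the setting of \cite{Be}, it is the Bernstein matrix evaluated at $1$.

\begin{theorem}\label{T3}
There is always a fragmentation with rates $(c,\nu)$. It is unique if and only if the equation $h+\Phi h=0$ has no bounded solution $h:E\to\R$ other than $0$. Otherwise there are uncountably many.
\end{theorem}

\proof Let $F=E\cup\{\infty\}$ be the one-point compactification, $D=E$ and $H_t=t\wedge\zeta$. Fix $o\in E$ and $p\in[0,1)$. Let $\nu_\infty$ give probability $p$ to $\one_o$, and $1-p$ to the mass-partition with $x_0=1$.

Let $J$ run as the minimal chain with jump rates $\lambda$. If it explodes at a time $T$, then $J_{T-}=\infty$. If $\Lambda_T=\infty$, we kill it. If $\Lambda_T<\infty$, we restart it from $o$ with probability $p$ and kill it otherwise. We proceed in the same way at later explosions; there are finitely many restarts. The finiteness of $\Lambda_T$ is not affected by removing an initial part of the path, so $J$ is Markov. It is strong Markov, being right-continuous for the discrete topology. Explosion times are predictable, and (A1) and (A2) hold by construction. Theorem \ref{T1} yields a fragmentation, whose restriction to $E$ we denote by $q^p$.

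By (P3), the first jump of $\Pi^n$ from $\one_a$ occurs at an exponential time and at the rates given by $\mu_a$. The next holding time is positive and independent of the first, so the probability of two jumps before time $t$ is $o(t)$. Thus $q^p$ has rates $(c,\nu)$.

For any fragmentation with rates $(c,\nu)$, the semigroup $(P_t)$ on the countable set $\PP_n(E)$ has a stable and conservative rate matrix $\mathbf Q_n$. This matrix depends only on $(c,\nu)$, because blocks evolve independently. Apart from the absorbing partition into singletons, $\mathbf Q_2$ is $-\Phi$. We use two classical facts about a stable conservative matrix $\mathbf Q$ (see Section 2.2 of \cite{An}). Its minimal chain is non-explosive if and only if $\mathbf Qh=h$ has no bounded solution other than $0$, and in that case only one transition function has rate matrix $\mathbf Q$.

Suppose that $h+\Phi h=0$ has no bounded solution other than $0$. Up to its first explosion, $\Pi^n$ is the minimal chain of $\mathbf Q_n$. So $\Pi^2$ does not explode. Each jump of $\Pi^n$ is a jump of its restriction to some pair of integers, so by exchangeability $\Pi^n$ does not explode either. The same holds from any initial partition, block by block. Hence $(P_t)$ is determined on every $\PP_n(E)$, and the fragmentation is unique.

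Suppose on the contrary that there is such a solution. Let $T\leq\infty$ be the first explosion time of $J$. Since the minimal chain of $\mathbf Q_2$ can explode, we may choose $o$ such that
$$w=\E_o\big(\e^{-T},T\leq\tau_2\big)>0.$$
Neither $w$ nor $u=\E_o\int_0^{T\wedge\tau_2}\e^{-t}\dd t>0$ depends on $p$. On $\{T\leq\tau_2,T<\infty\}$, Lemma \ref{L4} gives $\Lambda_T<\infty$. So at time $T$, the integers $1$ and $2$ remain together, with type $o$, with probability $p$, and are separated otherwise. The quantity $v=\int_0^\infty\e^{-t}q^p_t(o)(1\sim2)\,\dd t$ therefore satisfies $v=u+pwv$. Thus $v=u/(1-pw)$, and the $q^p$ are all distinct. \QED

For instance, let $E=\N$ and $c=0$, and let a fragment of type $i$ split at rate $i^2$ into two fragments of type $i+1$, in proportions $1-y_i$ and $y_i\in(0,1/2]$. The type of the tagged fragment always explodes. Two tagged points stay together at step $i$ with probability $1-2y_i(1-y_i)$. So the rates determine the fragmentation if and only if $\sum y_i=\infty$.

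\subsection{Three examples}

We conclude by checking that the other new features of Theorem \ref{T1} are needed.

\step{A singular clock.} Let $F=D=[0,1]$, $c\equiv1$ and $\nu\equiv0$. Let $J$ be a reflected Brownian motion, killed when its local time $\ell$ at $0$ exceeds an independent standard exponential variable, and let $H_t=\ell_{t\wedge\zeta}$. The system is admissible. There is a single fragment, with mass $\e^{-\ell_t}$. The semigroup is Feller, and yet, by Theorem \ref{T1}(iii), the clock cannot be chosen absolutely continuous.

\step{An unstable type.} Let $F=[0,1]$, $D=[0,1)$ and $H=0$. Let $J_t$ be the fractional part of $J_0+t$, and let $\nu_1$ produce two halves of type $0$. Each fragment splits when it reaches age $1$. By (P3), such predictable splittings cannot occur in a system whose types are all stable.

\step{An exceptional time.} Consider a fragment which never splits. Its type moves at unit speed up the stem of a letter Y, and then along one of the two arms, chosen at random. The paths are continuous, so $\iota$ is injective. If \eqref{embed} held for all $t$, the junction would be a stable type from which $J$ violates the zero-one law. So the countable set of times in \eqref{embed} cannot be removed.

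\end{document}
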